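\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Shared Faces in Cube Tilings:\\ Keller's Conjecture in Quantitative Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the largest integer such that every tiling of $\R^n$ by translates of the unit cube has two cubes sharing a complete face of dimension $K_n$. Keller conjectured that $K_n=n-1$, and the work of Brakensiek, Heule, Mackey, and Narv\'aez completed the proof that this holds exactly when $n\le 7$. We show that the conjecture fails by a linear margin: $K_n\le\lceil 2n/3\rceil+2$. The previous bound, due to Lagarias and Shor, was $n-\frac13\sqrt n$. We also show that a weak form of the conjecture holds for all tilings: $K_n\ge(\frac12-o(1))\log_2 n$. Hence $n-K_n$ has order exactly $n$, while $K_n$ tends to infinity. Neither proof uses a computer.
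\end{abstract}

\section{Introduction}\label{sec:intro}

Keller's conjecture of 1930 asserts that whenever translates of the unit cube tile $\R^n$, two of them have an entire $(n-1)$-dimensional face in common~\cite{keller}. Perron~\cite{perron} confirmed it for $n\le6$ in 1940. In 1990, Corr\'adi and Szab\'o~\cite{cs} recast it as a question about cliques of size $2^n$ in the Keller graphs $G_{n,s}$. Such cliques were found for $n=10$ by Lagarias and Shor~\cite{ls92} in 1992, and for $n=8$ by Mackey~\cite{mackey} in 2002.

Dimension $7$ took longer. Debroni et al.~\cite{debroni} computed that $G_{7,2}$ has clique number $124$, and Kisielewicz and {\L}ysakowska~\cite{kis1,kl,kis2} reduced the general case to small values of $s$. Brakensiek, Heule, Mackey, and Narv\'aez~\cite{bhmn} then proved by satisfiability solving that $G_{7,3}$, $G_{7,4}$, and $G_{7,6}$ have no clique of size $128$. Thus every cube tiling of $\R^7$ has two cubes sharing a $6$-dimensional face.

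This leaves open how large a shared face is guaranteed in higher dimensions. Lagarias and Shor~\cite{ls92} posed the problem of determining the largest integer $K_n$ such that every cube tiling of $\R^n$ has two cubes with a common face of dimension at least $K_n$. In this notation, the theorem of~\cite{bhmn} is $K_7=6$, and $K_n\le n-2$ for $n\ge8$. In 1994, Lagarias and Shor~\cite{ls94} proved that $K_n\le n-\frac13\sqrt n$. We know of no later improvement to that estimate, and of no lower bound that grows with $n$.

Our main theorem bounds $K_n$ from both sides.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $n\ge9$ there is a $2\Z^n$-periodic cube tiling of $\R^n$, with corners in $\frac14\Z^n$, in which no two cubes share a face of dimension greater than $\lceil 2n/3\rceil+2$.
\item[(b)] If $k\ge3$ and $n>k\cdot4^{k-2}$, then every cube tiling of $\R^n$ contains two cubes sharing a face of dimension $k+1$.
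\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
For all $n\ge13$,
\[
2+\frac12\log_2\frac{n}{\log_2 n}\;\le\;K_n\;\le\;\Big\lceil\frac{2n}{3}\Big\rceil+2 .
\]
\end{cor}

Since $n-K_n\le n$, part (a) determines the extent to which Keller's conjecture fails up to a constant factor. Part (b) needs no periodicity or rationality assumption. With $k=5$, it shows that the $6$-dimensional shared face obtained in~\cite{bhmn} for $n=7$ is also present in every tiling of every dimension $n>320$. Our results concern higher dimensions: they neither use nor reprove the theorem of~\cite{bhmn}, and they do not lower its bound of $127$ on the clique number of $G_{7,s}$.

Our construction stretches a three-dimensional tiling into a long one by a linear recurrence over $\F$. Two stretched tilings are then interlocked in a pinwheel, which is controlled by three further coordinates. The three-dimensional tiling is the one in~\cite[Table~1]{ls92}, and the use of binary codes to lengthen the distances in a cube tiling goes back to~\cite{ls94}. We arrived at the pinwheel by studying Mackey's clique as it is drawn in~\cite{bhmn}. For the lower bound we use a cancellation argument from the rigidity theory of Kisielewicz and Przes{\l}awski~\cite{kp}. We apply it to two cubes at once, and finish with a count modeled on Simon's bound for the sensitivity of Boolean functions~\cite{simon}.

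Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:codes} translates the problem into one about words. We describe the stretching in Section~\ref{sec:stretch} and prove Theorem~\ref{thm:main}(a) in Section~\ref{sec:pinwheel}. Theorem~\ref{thm:main}(b) is proved in Section~\ref{sec:lower}, which can be read directly after Section~\ref{sec:codes}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Bits are elements of $\F$, identified with the integers $0$ and $1$ when needed.

\paragraph{Shared Faces.}
A \emph{cube tiling} is a partition of $\R^n$ into cubes $[0,1)^n+t$, and $t$ is called the \emph{corner} of its cube. Two distinct cubes \emph{share a face of dimension $k$} if some $k$-dimensional face of the closure of one is also a face of the closure of the other. This happens exactly when the difference of their corners lies in $\{-1,0,1\}^n$ and has at least $k$ zero entries.

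\paragraph{Words and Tiling Codes.}
A \emph{letter} is a pair $(c,b)$, where the \emph{class} $c$ comes from a finite set and the \emph{sign} $b$ is a bit. A \emph{word} $w$ of length $n$ is a sequence of $n$ letters. We write $\sigma(w)$ for its vector of classes and $\eps(w)$ for its vector of signs. Two words \emph{clash} at coordinate $i$ if their $i$th letters have the same class and different signs. A \emph{tiling code} is a set of $2^n$ words of length $n$, any two of which clash somewhere.

Two distinct words are \emph{aligned} if they have the same class vector. Their \emph{distance} is then the number of coordinates in which they differ. If the classes are $0,\dots,s-1$ and we write the letter $(c,b)$ as the digit $c+sb$, then the cliques of size $2^n$ in $G_{n,s}$ are the tiling codes with no aligned words at distance $1$.

\paragraph{Assignments.}
An \emph{assignment} $\xi$ gives a bit $\xi(i,c)$ to every coordinate $i$ and class $c$. A word $w$ \emph{matches} $\xi$ if $\xi(i,\sigma_i(w))=\eps_i(w)$ for all $i$. Each word matches a $2^{-n}$ fraction of the assignments, and two words match a common assignment if and only if they do not clash. This proves the following.

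\begin{lem}\label{lem:assign}
A set of pairwise clashing words of length $n$ has at most $2^n$ elements. A set of words is a tiling code if and only if every assignment is matched by exactly one of its words.
\end{lem}

\paragraph{A Quadratic Form.}
When the classes are $0$ and $1$, the words of length $m$ form the vector space $(\F^2)^m$. We then use the digits $0=(0,0)$, $1=(1,0)$, $2=(0,1)$, and $3=(1,1)$, so that addition is bitwise exclusive or. Two words clash at $i$ exactly when their sum has the digit $2$ at $i$. Define
\[
q(u)=\sum_i\big(1+\sigma_i(u)\big)\eps_i(u),\qquad
\la u,v\ra=\sum_i\big(\sigma_i(u)\eps_i(v)+\eps_i(u)\sigma_i(v)\big),
\]
with values in $\F$. Then $q(u)$ is the parity of the number of digits $2$ in $u$, and
\[
q(u+v)=q(u)+q(v)+\la u,v\ra,\qquad \la u,u\ra=0.
\]
In particular, $u$ and $v$ clash whenever $q(u+v)=1$.

\section{From Shared Faces to Tiling Codes}\label{sec:codes}

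The passage between tilings and words is standard (see~\cite{cs,ls92,bhmn}). We include the proofs in order to keep track of the dimension of the shared face.

\begin{prop}\label{prop:totiling}
Let $W$ be a tiling code of length $n$ with classes in $\{0,\dots,s-1\}$, in which all aligned words have distance at least $d$. Then the corners
\[
\tfrac1s\,\sigma(w)+\eps(w)+2z\qquad(w\in W,\ z\in\Z^n)
\]
define a cube tiling in which no two cubes share a face of dimension greater than $n-d$.
\end{prop}

\begin{proof}
A point $x$ lies in the cube given by $w$ and $z$ if and only if $\lfloor x_i-\sigma_i(w)/s\rfloor=\eps_i(w)+2z_i$ for all $i$. Apply Lemma~\ref{lem:assign} to the assignment $\xi(i,c)=\lfloor x_i-c/s\rfloor\bmod2$. It shows that exactly one pair $(w,z)$ has this property, so we have a tiling.

If two corners differ by a nonzero vector in $\{-1,0,1\}^n$, then their words have the same class vector, and the signs differ exactly at the nonzero entries of that vector. There are at least $d$ such entries.
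\end{proof}

For the converse we use Keller's lemma~\cite{keller}: the corners of any two distinct cubes of a cube tiling differ by a nonzero integer in some coordinate.

\begin{prop}\label{prop:tocode}
Suppose that every tiling code of length $n$ contains two aligned words that agree in at least $k$ coordinates. Then every cube tiling of $\R^n$ contains two cubes sharing a face of dimension $k$.
\end{prop}

\begin{proof}
For $x\in\{0,1\}^n$, let $t(x)$ be the corner of the cube containing $x$. These $2^n$ cubes are distinct, since each cube contains only one integer point. Let $w(x)$ be the word whose $i$th letter has class $x_i-t(x)_i\in[0,1)$ and sign $x_i$.

If $x\ne y$, then $t(x)_i-t(y)_i$ is a nonzero integer for some $i$. At this coordinate the classes of $w(x)$ and $w(y)$ are equal and $x_i\ne y_i$. So the words $w(x)$ form a tiling code. Finally, if $w(x)$ and $w(y)$ are aligned, then $t(x)-t(y)=x-y$, which has a zero wherever the two words agree.
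\end{proof}

\section{Stretching a Three-Dimensional Tiling}\label{sec:stretch}

\subsection{Frames}

Let $V=(\F^2)^3$. A \emph{frame} is a set of eight vectors of $V$ such that $q(v+v')=1$ for any two distinct members $v,v'$. Every translate of a frame is a frame. Our basic frame is
\[
\begin{array}{llll}
a_1=201,&a_2=320,&a_3=012,&a_4=000,\\
a_5=203,&a_6=120,&a_7=032,&a_8=222.
\end{array}
\]
This set is invariant under cyclic shifts of the coordinates, so the frame condition need only be checked for sums involving $000$, $222$, $201$, or $203$.

Put $g_j=a_1+a_{j+1}$ for $j\in[7]$. The frame condition gives
\begin{equation}\label{eq:gram}
q(g_j)=1,\qquad \la g_i,g_j\ra=1\quad(i\ne j).
\end{equation}
The first four of these vectors are
\[
g_1=121,\qquad g_2=213,\qquad g_3=201,\qquad g_4=002 .
\]
We write $g=g_1=a_1+a_2$.

\begin{lem}\label{lem:frame}
Different subsets of $\{a_1,\dots,a_8\}$ of size $1$ or $3$ have different sums. Moreover, $\la a_l,g\ra=1$ for $l\in\{1,2\}$, and $\la a_l,g\ra=0$ for $l\ge3$.
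\end{lem}

\begin{proof}
By~\eqref{eq:gram}, the Gram matrix of $g_1,\dots,g_6$ is $I+J$, where $J$ is the all-ones matrix. Its square is $I$, so these six vectors form a basis of $V$. Hence the linear map $S\mapsto\sum_{l\in S}a_l$, from the $7$-dimensional space of even subsets of $[8]$ to $V$, has a kernel of size $2$. Since $a_1+\dots+a_8=0$, the kernel is $\{\emptyset,[8]\}$. Two different sets of size $1$ or $3$ have a symmetric difference of size $2$, $4$, or $6$, which proves the first claim.

As $a_4=0$, we have $\la a_l,g\ra=\la a_1+a_l,g_1\ra+\la g_3,g_1\ra$. The second claim now follows from~\eqref{eq:gram}.
\end{proof}

\subsection{Adding Coordinates}

The next lemma replaces each vector of $V$ by a set of long words. It does so in a way that turns all frames into tiling codes simultaneously.

\begin{lem}\label{lem:stretch}
For every $m\ge3$ there are a subspace $L\subseteq(\F^2)^m$ and a linear map $\pi\colon L\to V$ with the following properties.
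\begin{enumerate}
\item[(i)] For every frame $F$, the set $\pi^{-1}(F)$ is a tiling code of length $m$.
\item[(ii)] If $u,\tilde u\in L$ are aligned and $\la\pi(u),g\ra=\la\pi(\tilde u),g\ra$, then their distance is at least $\lfloor2(m-1)/3\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=m-3$, and let $y_1,y_2,\dots$ be the periodic sequence $g_1,g_2,g_3,g_4,g_1,g_2,\dots$. Given $v_0\in V$ and bits $b_1,\dots,b_r$, define
\[
v_j=v_{j-1}+b_jy_j\quad(1\le j\le r),\qquad c_j=\la v_{j-1},y_j\ra\quad(1\le j\le r+1).
\]
Let $u$ be the word consisting of the three letters of $v_0$ followed by $(c_1,b_1),\dots,(c_r,b_r)$. These words form a subspace $L$ of dimension $r+6$.

We next choose an invertible linear map $\rho\colon V\to V$ that preserves $q$ and sends $y_{r+1}$ to $g$. If $y_{r+1}=g$, take the identity. Otherwise let $z=y_{r+1}+g$ and $\rho(v)=v+\la v,z\ra z$. This involution has the required properties because $q(z)=\la y_{r+1},z\ra=1$. Define $\pi(u)=\rho(v_r)$. Then $\pi$ is linear and onto, and
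\begin{equation}\label{eq:last}
\la\pi(u),g\ra=c_{r+1}.
\end{equation}

\emph{Proof of (i).} Each fiber of $\pi$ has $2^r$ elements, so $|\pi^{-1}(F)|=2^m$. Since $q(y_j)=1$, we have $q(v_j)=q(v_{j-1})+(1+c_j)b_j$. Summing over $j$ gives $q(\pi(u))=q(u)$. Therefore two words over different members of $F$ clash.

The sum of two distinct words over the same member of $F$ is a nonzero $u\in L$ with $v_r=0$. Some $b_j$ equals $1$, as otherwise $v_0=0$ and $u=0$. For the largest such $j$ we have $v_j=0$, so $v_{j-1}=y_j$ and $c_j=0$. Thus $u$ contains the digit $2$, and the two words clash.

\emph{Proof of (ii).} Pass to the sum of the two words. It is a nonzero element of $L$ with zero class vector, and by~\eqref{eq:last} it satisfies $c_1=\dots=c_{r+1}=0$. Let $\eps_1,\dots,\eps_m$ be its signs, so that $b_j=\eps_{j+3}$. The class vectors of $g_1,g_2,g_3,g_4$ are $101$, $011$, $001$, $000$. Together with~\eqref{eq:gram}, this gives the following identities, for indices up to $r+1$:
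\begin{align*}
c_1&=\eps_1+\eps_3,\\
c_j&=\eps_j+\eps_{j+1}+\eps_{j+2}&&(j=2,3,4),\\
c_j&=c_{j-4}+\eps_j+\eps_{j+1}+\eps_{j+2}&&(j\ge5).
\end{align*}
Hence $\eps_1=\eps_3$, and any three consecutive terms of $\eps_2,\dots,\eps_m$ sum to zero. These $m-1$ terms are not all zero, since the word is nonzero. So they form a segment of the periodic sequence $110110\ldots$, and at least $\lfloor2(m-1)/3\rfloor$ of them equal $1$.
\end{proof}

A single tiling code $\pi^{-1}(F)$ can still contain aligned words at distance $1$. By (ii), however, such short pairs are detected by the one bit $\la\pi(u),g\ra$. Our remaining task is to record this bit in the class vector without creating new short pairs.

\section{The Pinwheel Construction}\label{sec:pinwheel}

Fix $n\ge9$, and let $m=\lfloor(n-3)/2\rfloor$ and $m'=\lceil(n-3)/2\rceil$. Let $(L,\pi)$ and $(L',\pi')$ be given by Lemma~\ref{lem:stretch} for these two lengths. Our words will consist of a word of $L$, a word of $L'$, and three \emph{control} letters.

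\subsection{Two Kinds of Frames}

For bits $i,j,\phi$ and for $l\in\{5,6,7,8\}$, define
\[
\begin{array}{lll}
P_j^\phi=a_{3+j}+\phi g,\qquad&N_l^\phi=a_l+\phi g,\qquad&\\[2pt]
Q_i=a_{1+i},&R_i=a_{1+i}+a_3+a_4,\qquad&M_{i,j,l}=a_{1+i}+a_{3+j}+a_l .
\end{array}
\]
From now on, sums of bits in the subscripts and superscripts of $P,N,Q,R,M$ are taken in $\F$. By Lemma~\ref{lem:frame}, the $32$ vectors just defined are distinct, and
\begin{equation}\label{eq:kind}
\la v,g\ra=
\begin{cases}
0&\text{if $v$ is one of the vectors $P$ or $N$,}\\
1&\text{if $v$ is one of the vectors $Q$, $R$, or $M$.}
\end{cases}
\end{equation}

Translating the basic frame by $\phi g$ gives the \emph{central frame}
\[
F^\phi=\{Q_0,\,Q_1,\,P_0^\phi,\,P_1^\phi,\,N_5^\phi,\dots,N_8^\phi\}.
\]
We call its first four members \emph{special}. Translating the basic frame by $a_{1+i}+a_{3+j}$ instead gives the frame
\begin{equation}\label{eq:switch}
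\{Q_i,P_j^\phi\}\cup U^\phi_{i,j},\qquad\text{where}\quad U^\phi_{i,j}=\{R_i,\,P_j^{\phi+1},\,M_{i,j,5},\dots,M_{i,j,8}\}.
\end{equation}
Thus we may keep one $Q$ and one $P$ of the central frame and exchange the other six vectors for new ones.

\subsection{The Pinwheel}

Given five bits $\phi,\phi',\theta,\theta',\psi$, the \emph{pinwheel} is the subset of $V\times V$ made up of the \emph{core}
\[
\{(N_l^\phi,N_{l'}^{\phi'}):5\le l,l'\le8\}
\]
and the eight \emph{arms} below, where $x,y\in\F$:
\[
\begin{array}{ll}
\{P_x^\phi\}\times U^{\phi'}_{x+\theta',\;x},\qquad\qquad& U^\phi_{y+\theta+1,\;y+1}\times\{P_y^{\phi'}\},\\[5pt]
\{Q_x\}\times U^{\phi'}_{x+\psi,\;x+\theta},& U^\phi_{y+\psi+1,\;y+\theta'+1}\times\{Q_y\}.
\end{array}
\]
There is one arm for each special vector of $F^\phi$ on the left, and one for each special vector of $F^{\phi'}$ on the right.

\begin{lem}\label{lem:pinwheel}
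Fix the five bits. Let $\xi$ and $\xi'$ be assignments for words of lengths $m$ and $m'$. There is exactly one pair $(u,u')\in L\times L'$ such that $u$ matches $\xi$, $u'$ matches $\xi'$, and $(\pi(u),\pi'(u'))$ lies in the pinwheel.
\end{lem}

\begin{proof}
Say that $\xi$ \emph{selects} $v\in V$ if some word of $\pi^{-1}(v)$ matches $\xi$, and likewise for $\xi'$ and $\pi'$. Every vector lies in a frame. So by Lemmas~\ref{lem:assign} and~\ref{lem:stretch}(i), such a word is unique, and each assignment selects exactly one vector from every frame. It therefore suffices to show that exactly one pair of the pinwheel is selected.

Let $v\in F^\phi$ be selected by $\xi$, and let $v'\in F^{\phi'}$ be selected by $\xi'$. By~\eqref{eq:switch}, $\xi$ selects no vector of $U^\phi_{i,j}$ if $v\in\{Q_i,P_j^\phi\}$, and exactly one otherwise. The same holds for $\xi'$. Also, no arm other than those of $v$ and $v'$ can contain a selected pair.

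Case 1) Neither $v$ nor $v'$ is special. Then $(v,v')$ lies in the core and is the only selected pair.

Case 2) Exactly one of them is special. Then the core contains no selected pair, and the arm of the special vector contains exactly one.

Case 3) Both are special. Let $x$ be the subscript of $v$ and $y$ that of $v'$. Put $\kappa=0$, $\theta'$, $\theta$, or $\psi$ according to whether $(v,v')$ has the form $(P,P)$, $(P,Q)$, $(Q,P)$, or $(Q,Q)$. The arm of $v$ contains one selected pair if $y\ne x+\kappa$, and none otherwise. The arm of $v'$ contains one selected pair if $x\ne y+\kappa+1$, and none otherwise. Exactly one of these two conditions holds, and the core contains no selected pair.
\end{proof}

\subsection{The Control Coordinates}

Define the \emph{type} of a pair $(v,v')$ to be the two bits $\la v,g\ra$ and $\la v',g\ra$. In Table~\ref{tbl:code} we have expanded the core and the arms and sorted their pairs by type, using~\eqref{eq:kind}. The pairs of each type depend on only some of the five bits. This is what allows three control coordinates to supply all of them.

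\begin{table}[ht]
\caption{The control words and their lists. The parameters $c,\phi,\phi',\theta,\theta',\psi$ are bits, and the class $2\theta+\theta'$ is an integer between $0$ and $3$. Within each list, $x,y$ range over $\F$ and $l,l'$ over $\{5,6,7,8\}$.}
\label{tbl:code}
\medskip
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}cll@{}}
\toprule
Type&Control word $h$&List $\Lambda(h)$\\
\midrule
$00$&$(c,\phi)\,(c,\phi')\,(0,c)$&
$(N_l^\phi,N_{l'}^{\phi'})$,\ \ $(P_x^\phi,P_x^{\phi'+1})$,\ \ $(P_{y+1}^{\phi+1},P_y^{\phi'})$\\
$01$&$(c,\phi)\,(2,\theta')\,(0,c)$&
$(P_x^\phi,M_{x+\theta',x,l})$,\ \ $(P_x^\phi,R_{x+\theta'})$,\ \ $(P_{y+\theta'+1}^{\phi+1},Q_y)$\\
$10$&$(2,\theta)\,(c,\phi')\,(0,c)$&
$(M_{y+\theta+1,y+1,l},P_y^{\phi'})$,\ \ $(R_{y+\theta+1},P_y^{\phi'})$,\ \ $(Q_x,P_{x+\theta}^{\phi'+1})$\\
$11$&$(2,\theta)\,(2,\theta')\,(2\theta+\theta',\psi)$&
$(Q_x,M_{x+\psi,x+\theta,l})$,\ \ $(Q_x,R_{x+\psi})$,\\
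&&$(M_{y+\psi+1,y+\theta'+1,l},Q_y)$,\ \ $(R_{y+\psi+1},Q_y)$\\
\bottomrule
\end{tabular}
\end{table}

The table defines eight \emph{control words} $h$ of each type, one for each value of the three bits that appear in it. It also assigns to each $h$ a list $\Lambda(h)\subseteq V\times V$. Our code is
\[
W=\big\{(u,u',h):u\in L,\ u'\in L',\ h\text{ a control word},\ (\pi(u),\pi'(u'))\in\Lambda(h)\big\}.
\]
Its words have length $m+m'+3=n$ and classes in $\{0,1,2,3\}$.

\begin{lem}\label{lem:tiles}
The set $W$ is a tiling code.
\end{lem}

\begin{proof}
Split an assignment into parts $\xi,\xi',\zeta$ for the three blocks of coordinates, and number the control coordinates $1,2,3$. Set
\[
\begin{array}{lll}
c=\zeta(3,0),\qquad&\phi=\zeta(1,c),\qquad&\phi'=\zeta(2,c),\\
\theta=\zeta(1,2),&\theta'=\zeta(2,2),&\psi=\zeta(3,2\theta+\theta').
\end{array}
\]
Exactly one control word of each type matches $\zeta$, namely the one whose parameters have these values. The lists of these four words partition the pinwheel with bits $\phi,\phi',\theta,\theta',\psi$. By Lemma~\ref{lem:pinwheel}, exactly one word of $W$ matches the assignment. Now apply Lemma~\ref{lem:assign}.
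\end{proof}

\begin{lem}\label{lem:control}
Let $h$ and $\tilde h$ be control words with the same class vector. Then they have the same type. If moreover $\Lambda(h)\cap\Lambda(\tilde h)\ne\emptyset$, then $h=\tilde h$.
\end{lem}

\begin{proof}
The class vectors of the four types are $(c,c,0)$, $(c,2,0)$, $(2,c,0)$, and $(2,2,2\theta+\theta')$. So the class vector determines the type. It also determines $c$ for the first three types, and $\theta,\theta'$ for the last.

It remains to recover the other parameters from a single pair in $\Lambda(h)$. The $32$ named vectors are distinct, so we can read off the names and indices of both members of the pair. The names tell us from which entry of the list the pair comes. The only exception is the two entries $(P,P)$ of type $00$, and these are distinguished by whether the two subscripts are equal. In every entry, the indices then determine $(\phi,\phi')$ for type $00$, $(\phi,\theta')$ for type $01$, $(\theta,\phi')$ for type $10$, and $\psi$ for type $11$.
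\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $(u,u',h)$ and $(\tilde u,\tilde u',\tilde h)$ be aligned words of $W$. By Lemma~\ref{lem:control}, $h$ and $\tilde h$ have the same type, and hence
\[
\la\pi(u),g\ra=\la\pi(\tilde u),g\ra,\qquad\la\pi'(u'),g\ra=\la\pi'(\tilde u'),g\ra .
\]
If $u=\tilde u$ and $u'=\tilde u'$, the same lemma gives $h=\tilde h$, which is impossible because aligned words are distinct. So Lemma~\ref{lem:stretch}(ii) applies to at least one of the first two blocks. Since $m'\ge m$ and $2m\ge n-4$, the distance between the two words is at least
\[
\Big\lfloor\frac{2(m-1)}3\Big\rfloor\ge\Big\lfloor\frac n3\Big\rfloor-2 .
\]
Lemma~\ref{lem:tiles} and Proposition~\ref{prop:totiling}, with $s=4$, now give a tiling with no shared face of dimension greater than $n-\lfloor n/3\rfloor+2=\lceil2n/3\rceil+2$.
\end{proof}

\section{Forcing a Large Shared Face}\label{sec:lower}

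Throughout this section, $k\ge3$, $n>3k$, and $W$ is a tiling code of length $n$ in which any two aligned words agree in at most $k$ coordinates. We will show that $n\le k\cdot4^{k-2}$. The plan is to prove that every coordinate is one in which many aligned pairs agree.

\subsection{Mates}

For an assignment $\xi$, put $X_{j,c}=(-1)^{\xi(j,c)}$. Lemma~\ref{lem:assign} says that
\begin{equation}\label{eq:poly}
\sum_{w\in W}\ \prod_{j=1}^n\frac{1+(-1)^{\eps_j(w)}X_{j,\sigma_j(w)}}2=1 .
\end{equation}
Both sides are multilinear in the variables $X_{j,c}$, so this is an identity of polynomials, and we may compare coefficients. The coefficients of degree $n$ give a well-known fact (see~\cite{kp}), valid for every tiling code: among the words with a given class vector, those with an even sum of signs are as numerous as those with an odd sum.

Among any three words with the same class vector, some two agree in each coordinate. So some two agree in at least $n/3>k$ coordinates, which is excluded in $W$. It follows that every $u\in W$ is aligned with exactly one word $\bar u\in W$, its \emph{mate}, and that their distance is odd. Let
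\[
E(u)=\{j\in[n]:u_j=\bar u_j\}.
\]
Then $|E(u)|\le k$, and $n-|E(u)|$ is odd. There are $2^{n-1}$ pairs of mates.

\subsection{Touching Words}

Fix a coordinate $i$. Two words \emph{touch} if they clash at $i$ and nowhere else. Let $A(u,v)$ be the set of coordinates in which $u$ and $v$ have the same class. If $u$ and $v$ touch, then $i\in A(u,v)$, and the two words have equal letters on $A(u,v)\setminus\{i\}$.

\begin{lem}\label{lem:cancel}
Every $v\in W$ touches some word of $W$. If $u\in W$ touches $v$, and $S\subseteq[n]\setminus A(u,v)$ is nonempty, then
\begin{equation}\label{eq:cancel}
\sum_w2^{|A(w,v)|}\prod_{j\in S}(-1)^{\eps_j(w)}=0,
\end{equation}
where $w$ ranges over the words of $W$ that touch $v$ and have the same classes as $u$ on $S$.
\end{lem}

\begin{proof}
In~\eqref{eq:poly}, substitute $(-1)^{\eps_j(v)}$ for $X_{j,\sigma_j(v)}$ when $j\ne i$, and substitute $-(-1)^{\eps_i(v)}$ for $X_{i,\sigma_i(v)}$. The term of $v$ vanishes, as does the term of every word that clashes with $v$ outside $i$. The remaining words are those that touch $v$, and we obtain
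\[
\sum_{w\text{ touches }v}\ \ \prod_{j\notin A(w,v)}\frac{1+(-1)^{\eps_j(w)}X_{j,\sigma_j(w)}}2=1 .
\]
In particular, the sum is not empty. Equation~\eqref{eq:cancel} states that the coefficient of $\prod_{j\in S}X_{j,\sigma_j(u)}$ is zero.
\end{proof}

The next lemma is a form of the argument behind the rigidity theorem of~\cite{kp}.

\begin{lem}\label{lem:descend}
If $u,v\in W$ touch and $A(u,v)\not\subseteq E(u)$, then some $w\in W$ touches $v$ and satisfies $A(w,v)\subsetneq A(u,v)$.
\end{lem}

\begin{proof}
Let $A=A(u,v)$ and $S=[n]\setminus A$. The set $S$ is nonempty, since otherwise $u$ and $v$ would be aligned and would agree in $n-1>k$ coordinates. The word $u$ contributes a nonzero term to~\eqref{eq:cancel}, so some $w\ne u$ also occurs in that sum. It has the same classes as $u$ on $S$, so $A(w,v)\subseteq A$.

Suppose that $A(w,v)=A$. Then $w$ has the same letters as $u$ on $A$ and the same classes on $S$. Hence $w=\bar u$ and $A\subseteq E(u)$, contrary to the hypothesis.
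\end{proof}

\subsection{Tight Couples}

Now fix also a letter $\ell$ that occurs in coordinate $i$ of some word of $W$. A \emph{couple} is an ordered pair $(u,v)$ of touching words of $W$ with $u_i=\ell$. Couples exist by Lemma~\ref{lem:cancel}. A couple is \emph{tight} if $|A(u,v)|$ is as small as possible. Applying Lemma~\ref{lem:descend} in both orders shows that
\begin{equation}\label{eq:tight}
A(u,v)\subseteq E(u)\cap E(v)\qquad\text{for every tight couple }(u,v).
\end{equation}
The key point is that a tight couple can be moved in almost every direction.

\begin{lem}\label{lem:move}
Let $(u,v)$ be a tight couple, and let $j\notin E(u)\cup E(v)$. Then there is a tight couple $(w,v')$ such that $\sigma(w)$ differs from $\sigma(u)$ in coordinate $j$ and nowhere else.
\end{lem}

\begin{proof}
Let $A=A(u,v)$. By~\eqref{eq:tight}, we have $j\notin A$ and $|A|\le k$. So $S=[n]\setminus(A\cup\{j\})$ is nonempty, and we may apply~\eqref{eq:cancel}.

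The mate $\bar u$ agrees with $u$ on $A$, so it also touches $v$ and occurs in the sum. The words $u$ and $\bar u$ differ in an odd number of coordinates. One of these is $j$ and all the others lie in $S$. Their two terms in~\eqref{eq:cancel} are therefore equal, and a third word $w$ must occur. This word is not aligned with $u$, it forms a couple with $v$, and $A(w,v)\subseteq A\cup\{j\}$. By tightness, $|A(w,v)|\ge|A|$.

Case 1) $|A(w,v)|=|A|$. Then $(w,v)$ is tight, and we take $v'=v$. By~\eqref{eq:tight}, $A(w,v)$ lies in $E(v)$ and so does not contain $j$. Hence $A(w,v)=A$.

Case 2) $A(w,v)=A\cup\{j\}$. This set is not contained in $E(v)$. Lemma~\ref{lem:descend}, applied to the words $v$ and $w$ in this order, gives $v'\in W$ that touches $w$ and has $|A(w,v')|\le|A|$. So $(w,v')$ is a tight couple.

In both cases $A\subseteq A(w,v)$, so $w$ has the same classes as $u$ on $A$ as well as on $S$. As $w$ is not aligned with $u$, their classes differ at $j$.
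\end{proof}

We turn this into a count by means of a standard fact.

\begin{lem}\label{lem:count}
Let $\mathcal P$ be a nonempty finite set of vectors. Suppose that each member has at least $r$ coordinates $j$ for which another member differs from it only at $j$. Then $|\mathcal P|\ge2^r$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. If $r\ge1$, some coordinate takes at least two values on $\mathcal P$. Partition $\mathcal P$ by the value of that coordinate. Each part satisfies the hypothesis with $r-1$.
\end{proof}

\begin{lem}\label{lem:many}
At least $2^{n-2k+1}$ pairs of mates have the letter $\ell$ in coordinate $i$ of both words.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of class vectors $\sigma(u)$, as $(u,v)$ ranges over the tight couples. By~\eqref{eq:tight}, $i\in E(u)\cap E(v)$, so $|E(u)\cup E(v)|\le2k-1$. Lemmas~\ref{lem:move} and~\ref{lem:count} give $|\mathcal P|\ge2^{n-2k+1}$. Each element of $\mathcal P$ is the class vector of a pair of mates $u,\bar u$ with $u_i=\ell$. Since $i\in E(u)$, also $\bar u_i=\ell$.
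\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $k\ge3$ and $n>k\cdot4^{k-2}$, so that $n>3k$. By Proposition~\ref{prop:tocode}, it suffices to rule out a code $W$ as above. Let $n_i$ be the number of pairs of mates that agree in coordinate $i$. We claim that $n_i\ge2^{n-2k+3}$ for every $i$.

Suppose first that at least two classes occur in coordinate $i$. By Lemma~\ref{lem:cancel}, each occurs with both signs. So at least four letters occur, and the claim follows from Lemma~\ref{lem:many}.

Suppose instead that only one class occurs. Split $W$ into two parts by the sign in coordinate $i$, and delete this coordinate. Each part consists of pairwise clashing words of length $n-1$, so it has at most $2^{n-1}$ elements. Both parts are therefore tiling codes. By the fact stated after~\eqref{eq:poly}, every word is aligned with a word in its own part, and that word must be its mate. Hence $n_i=2^{n-1}$, which proves the claim.

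Each of the $2^{n-1}$ pairs of mates agrees in at most $k$ coordinates. Thus
\[
n\cdot2^{n-2k+3}\le\sum_{i=1}^nn_i\le k\cdot2^{n-1}.
\]
This gives $n\le k\cdot4^{k-2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bound is Theorem~\ref{thm:main}(a). For $n\ge13$, part (b) with $k=3$ gives $K_n\ge4$. Part (b) with $k=K_n$ then shows that $n\le K_n\cdot4^{K_n-2}$. If $K_n\le\log_2n$, this is the desired lower bound after taking logarithms. If $K_n>\log_2n$, the bound holds because $n\log_2n\ge16$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that cube tilings can avoid all shared faces of codimension below roughly $n/3$, but cannot avoid shared faces of dimension roughly $\frac12\log_2n$. The first result gives the correct order of $n-K_n$, and the second shows that $K_n\to\infty$.

We have not determined the order of $K_n$ itself, and we do not know whether $K_n=o(n)$. The constant in our upper bound has two sources. The pinwheel uses two blocks of length about $n/2$, and two aligned words may differ in only one of them. Within a block, the differences in Lemma~\ref{lem:stretch}(ii) form a binary linear code of dimension $2$, whose relative distance is at most $2/3$. A better constant would require a change to one of these two features. It would also be interesting to obtain a linear bound with corners in $\frac12\Z^n$. In our code, only the three control coordinates use more than two classes.

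In small dimensions, we do not know whether $K_n\ge6$ for $8\le n\le320$. The clique number of $G_{7,s}$ for $s\ge3$ also remains open; by~\cite{debroni,bhmn} it lies between $124$ and $127$.

\end{document}
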